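\documentclass[12pt, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathrm K}
\newcommand{\Hh}{\mathrm H}
\newcommand{\Cc}{\mathrm C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[C*-algebras of non-minimal Cantor $\Z^d$-systems]{C*-algebras of non-minimal Cantor $\Z^d$-systems: real rank, stable rank, and the boundary maps}
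\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study crossed product C*-algebras of free, non-minimal actions of $\Z^d$ on a Cantor set. For $d=2$, we show that the crossed product has real rank zero if and only if any two minimal subsets are separated by an invariant clopen set. For an indecomposable system with $k\geq 2$ minimal subsets, stable rank one fails if $d$ is odd and real rank zero fails if $d$ is even; for every $d$ and $k$ we construct a system for which the other property holds. In contrast, if $d\geq 2$ and the minimal subsets carry all the invariant probability measures, then both properties fail: the images of the index map and of the exponential map each have rank at least $2^{d-2}(k-1)$, and this bound is sharp.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the way in which the minimal subsets of a $\Z^d$-action on a Cantor set govern two basic approximation properties of its crossed product C*-algebra. These properties are \textit{stable rank one} (the invertible elements are dense) and \textit{real rank zero} (the invertible self-adjoint elements are dense among the self-adjoint elements).

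Let $\sigma$ be a free action of $\Z^d$ on a Cantor set $X$, and write $A(X)=\Cc(X)\rtimes_\sigma\Z^d$. The minimal nonempty closed invariant subsets are called the \textit{minimal components}, and the system is \textit{indecomposable} if its only invariant clopen subsets are $\emptyset$ and $X$. If $Y$ is a closed invariant set, for example the union of finitely many minimal components $Y_1,\dots,Y_k$, there is an extension
\begin{equation}\label{ext}
0\longrightarrow A(X\setminus Y)\longrightarrow A(X)\longrightarrow A(Y)\longrightarrow 0.
\end{equation}
Its two \textit{boundary maps} in K-theory, the index map and the exponential map, are obstructions to stable rank one and to real rank zero, respectively.

If the action is minimal, then $A(X)$ has both properties. This is due to Putnam \cite{Put} for $d=1$ and to Phillips \cite{Ph} for every $d$. Non-minimal actions of $\Z$ are also well understood. Bezuglyi, Niu and Sun \cite{BNS} showed that, for an indecomposable system with $k$ minimal components, the ideal in \eqref{ext} is AF, the index map has image $\Z^{k-1}$, and $A(X)$ has real rank zero; the stable rank is one exactly when $k=1$ (see also Poon \cite{Poon}). Recently An and Liu \cite{AL} proved real rank zero for all free actions of $\Z$, and Ravnanger \cite{Rav} identified the largest AF ideal. For $d=2$, real rank zero can fail, as the uniform Roe algebra of $\Z^2$ shows (Li and Willett \cite{LW}). We are not aware of an earlier description of the actions for which it holds.

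Our first main result is such a description (Theorem \ref{main-plane}). It makes no assumption on the number of minimal components.
\begin{quote}
\textit{The crossed product of a free action of $\Z^2$ has real rank zero if and only if any two distinct minimal components are separated by an invariant clopen set.}
\end{quote}
So, for an indecomposable system, uniqueness of the minimal component, which decides the stable rank when $d=1$, decides the real rank when $d=2$. The proof rests on a substitute for the AF ideal, valid in all dimensions: away from the minimal components, the action has dynamic asymptotic dimension at most $d-1$ (Theorem \ref{dim-drop}).

Now let $d$ be arbitrary, and let the system be indecomposable with $k\geq 2$ minimal components. The group $\Z^{k-1}$ of \cite{BNS} is still present. It obstructs stable rank one if $d$ is odd and real rank zero if $d$ is even (Proposition \ref{parity}). For $d\geq 2$, however, each minimal component contributes $2^d-1$ further classes, which come from the torus $\mathbb T^d$. Whether these must also give obstructions turns out to depend on the invariant measures. Our second main result (Theorem \ref{main-bound} and Corollary \ref{both-fail}) is the following.
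\begin{quote}
\textit{If $d\geq 2$ and every invariant probability measure is carried by $Y_1\cup\dots\cup Y_k$, then the images of the index map and of the exponential map each have rank at least $2^{d-2}(k-1)$. In particular, $A(X)$ has neither stable rank one nor real rank zero.}
\end{quote}
The bound is sharp, and it is proved in each cohomological degree separately. For $d=1$ and one minimal component, the condition on measures appears in \cite[Section 9]{BNS}, where it characterizes the stability of the ideal. Our third main result (Theorem \ref{main-example}) shows that without this condition all the additional obstructions can disappear.
\begin{quote}
\textit{For every $d\geq 1$ and $k\geq 2$ there is an indecomposable free Cantor $\Z^d$-system with exactly $k$ minimal components whose crossed product has stable rank one if $d$ is even, and real rank zero if $d$ is odd.}
\end{quote}
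Thus the fact that several minimal components exclude stable rank one extends from $\Z$ to $\Z^d$ precisely when $d$ is odd.

The main tools have the following origins. The passage from dimension one to real rank zero is the theorem of An and Liu. Lemma \ref{porous} is a uniform version of a theorem of Banakh, Chervak and Lyaskovska \cite{BCL}, and we transfer it to dynamics by the method of \cite{CJMST} (see also \cite{Bon}). Theorem \ref{main-bound} is analogous to the rigidity of maps with two gradients (Ball and James \cite{BJ}). Its proof combines an estimate for overdetermined systems, in the spirit of Smith \cite{Sm}, with the hyperplane section argument from Koszul cohomology \cite{Gr}.

We do not compute the ranks in the cases where they exceed their least values. Nor do we give a dynamical criterion for real rank zero when $d\geq 3$, or for stable rank one when $d\geq 2$. Example \ref{one-min} shows that in these cases a unique minimal component is not enough.

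The paper is arranged in the following way. Section \ref{sect-prelim} fixes notation and expresses the boundary maps through cohomology. Section \ref{sect-complement} deals with the complement of the minimal components, and Section \ref{sect-plane} with actions of $\Z^2$. The lower bound for the boundary maps is proved in Section \ref{sect-bound}, and the systems with small boundary maps are constructed in Section \ref{sect-example}. Section \ref{sect-one} contains examples with one minimal component.

\section{Preliminaries and Notation}\label{sect-prelim}

\subsection{Cantor $\Z^d$-systems}

By a \textit{$\Z^d$-system} $(X,\sigma)$ we mean an action of $\Z^d$ by homeomorphisms on a nonempty, compact, metrizable, totally disconnected space. It is a \textit{Cantor system} if $X$ has no isolated points. Every nonempty closed invariant set contains a minimal component. We write $e_1,\dots,e_d$ for the standard basis, $\abs{\cdot}$ for the maximum norm on $\R^d$, and $\Z_2$ for the $2$-adic integers. The action of $\Z^d$ on $\Z_2^d$ by translation is called the \textit{odometer}.

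If the action is free, put $\dist(x,\sigma^gx)=\abs g$, and let the distance between different orbits be infinite. The \textit{$r$-components} of a subset $V$ of $X$, or of $\Z^d$, are the classes of the equivalence relation on $V$ generated by the pairs of points at distance at most $r$. Suppose that $V$ is clopen and that its $r$-components have uniformly bounded diameter. Then the finite set of all $g$ such that $\sigma^gx$ lies in the $r$-component of $x$ is a locally constant function of $x\in V$.

\begin{lem}\label{marker}
Let $(X,\sigma)$ be free, let $V\subseteq X$ be clopen, and let $r\geq 1$ be an integer. There is a clopen set $D\subseteq V$ whose points are at mutual distance greater than $r$, such that every point of $V$ is within distance $r$ of $D$.
\end{lem}

\begin{proof}
By freeness and compactness, $V$ is a union of clopen sets $V_1,\dots,V_n$, each consisting of points at mutual distance greater than $r$. Put $D_1=V_1$ and $D_{l+1}=D_l\cup\{x\in V_{l+1}: \dist(x,D_l)>r\}$, and take $D=D_n$.
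\end{proof}

We call such a set $D$ an \textit{$r$-net} in $V$.

\subsection{Crossed product C*-algebras and K-theory}

For an invariant set $U$ which is open or closed, put $A(U)=\Cc_0(U)\rtimes_\sigma\Z^d$. We use the following standard fact.

\begin{prop}[{\cite{BP}, \cite[Proposition 4]{LR}}]\label{ext-ranks}
Let $I$ be an ideal of a C*-algebra $A$.
\begin{enumerate}
\item $A$ has real rank zero if and only if $I$ and $A/I$ do and the exponential map $\mathrm{Exp}:\K_0(A/I)\to\K_1(I)$ is zero.
\item $A$ has stable rank one if and only if $I$ and $A/I$ do and the index map $\mathrm{Ind}:\K_1(A/I)\to\K_0(I)$ is zero.
\end{enumerate}
\end{prop}

By exactness, the images of $\mathrm{Exp}$ and $\mathrm{Ind}$ are isomorphic to the cokernels of $\K_i(A)\to\K_i(A/I)$ for $i=0$ and $i=1$, respectively.

Let $\Cc(X,\Q)$ be the space of locally constant rational functions, and put
$$\nabla_jf=f\circ\sigma^{e_j}-f,\qquad 1\leq j\leq d.$$
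Let $\Lambda^p$ be the $p$-th exterior power of a rational vector space with basis $\eps_1,\dots,\eps_d$. The cohomology of $\Z^d$ with coefficients in $\Cc(X,\Q)$, denoted by $\Hh^p(X,\sigma)$, is the cohomology of the complex $\Cc(X,\Q)\otimes\Lambda^p$ with differential
$$\delta(f\otimes\alpha)=\sum_{j=1}^d\nabla_jf\otimes(\eps_j\wedge\alpha).$$
Let $M_X=(X\times\R^d)/\Z^d$ be the mapping torus. Then $\Hh^p(X,\sigma)$ is the rational \v Cech cohomology of $M_X$, and the same complex over $\Z$ computes its integral \v Cech cohomology. Morita equivalence and the Thom isomorphism of Connes \cite{Con} give
\begin{equation}\label{thom}
\K_i(A(X))\cong\K^{i+d}(M_X).
\end{equation}
See \cite{FH} for these identifications. They commute with restriction to closed invariant subsets, and so does the Chern character, which is a rational isomorphism. For a closed invariant set $Y$, put
$$c_p(X,Y)=\dim_\Q\operatorname{coker}\big(\Hh^p(X,\sigma)\to\Hh^p(Y,\sigma)\big).$$
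The boundary maps of \eqref{ext} then satisfy
\begin{equation}\label{ranks}
\rank\,\mathrm{Image}(\mathrm{Exp})=\sum_{d-p\ \mathrm{even}}c_p(X,Y),\qquad
\rank\,\mathrm{Image}(\mathrm{Ind})=\sum_{d-p\ \mathrm{odd}}c_p(X,Y).
\end{equation}

We say that two minimal components are \textit{separated} if some invariant clopen set contains one of them and is disjoint from the other.

\begin{prop}\label{parity}
Suppose that a $\Z^d$-system has two distinct minimal components which are not separated. If $d$ is even, then $A(X)$ does not have real rank zero. If $d$ is odd, then $A(X)$ does not have stable rank one.
\end{prop}

\begin{proof}
Let $Y$ be the union of the two components. The space $\Hh^0$ consists of the invariant locally constant functions. Such a function on $X$ is constant on $Y$, since its level sets are invariant and clopen. Hence $c_0(X,Y)=1$. Now apply \eqref{ranks} and Proposition \ref{ext-ranks}.
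\end{proof}

\section{The complement of the minimal components}\label{sect-complement}

Every orbit passes close to a minimal component. So the set of times at which it visits a fixed clopen set, disjoint from the minimal components, has large holes. We use these holes to lower the dimension by one.

\begin{lem}\label{porous}
Let $r,R\geq 1$ be integers and let $S\subseteq\Z^d$. Suppose that every point of $\Z^d$ is within distance $R$ of a point $z$ with $\dist(z,S)>13dr$. Then $S$ is the union of $d$ sets whose $r$-components have diameter at most $12R$.
\end{lem}

\begin{proof}
Divide $\R^d$ into the cubes $Q=4R(a+[0,1]^d)$, $a\in\Z^d$. Choose a point $z_Q$ as in the hypothesis within distance $R$ of the center of $Q$. Let $\pi$ be the map which projects each $Q\setminus\{z_Q\}$ radially from $z_Q$ onto $\partial Q$. It is the identity on the boundaries of the cubes.

Explicitly, $\pi(z_Q+v)=z_Q+v/N(v)$, where $N$ is the Minkowski functional of $Q-z_Q$. One has $\abs v/(3R)\leq N(v)\leq\abs v/R$, and $N$ is $(1/R)$-Lipschitz. Therefore
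$$\abs{\frac v{N(v)}-\frac w{N(w)}}\leq\frac{\abs{v-w}}{N(v)}+\frac{\abs w}{N(w)}\cdot\frac{\abs{N(w)-N(v)}}{N(v)}\leq\frac{12R\abs{v-w}}{\abs v}.$$
If $s,s'\in S$ and $\abs{s-s'}\leq r$, then the segment from $s$ to $s'$ stays at distance greater than $12dr$ from all the points $z_Q$. Cutting it at the boundaries of the cubes, we obtain
\begin{equation}\label{proj}
\abs{\pi(s)-\pi(s')}\leq R/d.
\end{equation}

Let $J_l=\big(\frac{l-1}{2d},\frac l{2d}\big]$ and $T_l=\{t\in\R:\dist(t,\Z)\notin J_l\}$ for $1\leq l\leq d$. For $s\in S$, one coordinate of $\pi(s)/(4R)$ is an integer, and each of the other $d-1$ coordinates lies outside at most one $T_l$. So the sets
$$S_l=\{s\in S:\pi(s)/(4R)\in T_l^d\}$$
cover $S$. The connected components of $T_l$ have length at most $1$ and are at mutual distance at least $1/(2d)$. By \eqref{proj}, the image under $\pi$ of an $r$-component of $S_l$ has diameter at most $4R$. Since $\pi$ moves points by at most $4R$, the lemma follows.
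\end{proof}

\begin{lem}\label{finite-dad}
Let $(X,\sigma)$ be free and let $r\geq 1$ be an integer. Then $X$ is the union of $m=6^d$ clopen sets whose $r$-components have diameter at most $2r$.
\end{lem}

\begin{proof}
Let $D$ be an $r$-net in $X$, and successively let $D_l$ be a $3r$-net in $D\setminus(D_1\cup\dots\cup D_{l-1})$. A ball of radius $3r$ contains at most $6^d$ points of $D$. A point of $D\setminus(D_1\cup\dots\cup D_l)$ has $l$ other points of $D$ within distance $3r$. Hence $D=D_1\cup\dots\cup D_m$, and the sets $\{x:\dist(x,D_l)\leq r\}$ have the required properties.
\end{proof}

In the terminology of \cite{GWY}, the next theorem says that the restriction of the transformation groupoid to $K$ has dynamic asymptotic dimension at most $d-1$. For $d=1$ this is the reason why the ideal considered in \cite{BNS} is AF.

\begin{thm}\label{dim-drop}
Let $(X,\sigma)$ be a free $\Z^d$-system, and let $K$ be a clopen set disjoint from every minimal component. For every integer $r\geq 1$, the set $K$ is the union of $d$ clopen sets whose $r$-components have uniformly bounded diameter.
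\end{thm}

\begin{proof}
For an integer $t\geq 1$, the open set $\{x:\dist(x,K)>13dt\}$ contains every minimal component. The complement of the union of its translates is closed and invariant, so it is empty. By compactness, finitely many translates cover $X$. Lemma \ref{porous} now gives a number $B(t)$, independent of $x\in X$, such that $\{g:\sigma^gx\in K\}$ is the union of $d$ sets whose $t$-components have diameter at most $B(t)$.

Let $m=6^d$, and define
$$r_1=r,\qquad b_1=B(r_1),\qquad r_{l+1}=b_l+2r,\qquad b_{l+1}=B(r_{l+1})+2b_l+2r.$$
By Lemma \ref{finite-dad}, $K=V_1\cup\dots\cup V_m$, where the sets $V_l$ are clopen and their $r_m$-components have diameter at most $2r_m$.

Fix $l$. Identify each $r_m$-component of $V_l$ with a subset of $\Z^d$ by taking its lexicographically least point as the origin. Only finitely many subsets occur. For each of them, fix a decomposition into $d$ sets whose $r_l$-components have diameter at most $B(r_l)$. This gives clopen sets $V_{l,1},\dots,V_{l,d}$ with union $V_l$. Since $r_l\leq r_m$, their $r_l$-components have diameter at most $B(r_l)$.

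We claim that the $r$-components of $V_{1,j}\cup\dots\cup V_{l,j}$ have diameter at most $b_l$. This is true for $l=1$. Assume it for $l$, and consider a chain with steps of length at most $r$ in $V_{1,j}\cup\dots\cup V_{l+1,j}$. If it avoids $V_{l+1,j}$, its diameter is at most $b_l$. Otherwise, its successive visits to $V_{l+1,j}$ are at distance at most $b_l+2r=r_{l+1}$, so they form a set of diameter at most $B(r_{l+1})$. Every point of the chain is within $b_l+r$ of this set. This proves the claim, and the sets $V_{1,j}\cup\dots\cup V_{m,j}$, $1\leq j\leq d$, are as desired.
\end{proof}

\section{Real rank zero for $\Z^2$-systems}\label{sect-plane}

An and Liu proved that a unital C*-algebra of complexity rank at most one has real rank zero. We use their theorem in the following form.

\begin{thm}[\cite{AL}]\label{an-liu}
Let $B$ be a unital C*-algebra. Suppose that for every finite subset $F$ of its unit ball and every $\eps>0$, there are finite-dimensional C*-subalgebras $C$, $D$, $E$ containing the unit, with $E\subseteq C\cap D$, and a positive contraction $h\in E$, with the following properties. For each $a\in F$, one has $\norm{[h,a]}<\eps$, and the elements $ha$, $(1-h)a$, $h(1-h)a$ are within $\eps$ of $C$, $D$, $E$, respectively. Then $B$ has real rank zero.
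\end{thm}

The verification of this hypothesis from a two-set cover is a familiar argument; compare \cite{JW}.

\begin{prop}\label{ideal-rr0}
Let $(X,\sigma)$ be a free $\Z^2$-system, and let $U$ be an open invariant set disjoint from every minimal component. Then $A(U)$ has real rank zero.
\end{prop}

\begin{proof}
The algebra $A(U)$ is the inductive limit of the corners $B=1_KA(X)1_K$, where $K\subseteq U$ is compact and open. It suffices to apply Theorem \ref{an-liu} to $B$. The algebra $B$ is the C*-algebra of the orbit equivalence relation on $K$, with the topology of the transformation groupoid. By density, we may assume that $F$ consists of locally constant functions on this relation, supported on the pairs at distance at most $s$, for some integer $s\geq 1$.

Let $n\geq 1$. Apply Theorem \ref{dim-drop} with $r=2n+3s$ to write $K=K_1\cup K_2$, and define a locally constant function on $K$ by
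$$h(x)=\max\{0,\,1-\dist(x,K_1)/n\}.$$
It is $(1/n)$-Lipschitz along orbits. So $\norm{[h,a]}<\eps$ for all $a\in F$, provided that $n$ is large enough in terms of $F$ and $\eps$.

For $j=1,2$, let $V_j=\{x\in K:\dist(x,K_j)\leq n+s\}$. By the choice of $r$, the $s$-components of $V_j$ have uniformly bounded diameter. Let $\mathcal R_j$ be the equivalence relation on $K$ whose classes are these components and the points of $K\setminus V_j$. It is compact and open. Let $B_j\subseteq B$ be the $*$-algebra of locally constant functions on $\mathcal R_j$. Sorting the classes by their shapes, one sees that $B_j$ is a finite direct sum of matrix algebras over algebras of locally constant functions. Hence every finite subset of $B_j$ generates a finite-dimensional C*-algebra.

One has $1,h\in B_1\cap B_2$. For $a\in F$ one has $ha\in B_1$ and $(1-h)a\in B_2$, and therefore $h(1-h)a\in B_1\cap B_2$. Let $E$ be generated by $1$, $h$ and $h(1-h)F$. Let $C$ be generated by $E$ and $hF$, and let $D$ be generated by $E$ and $(1-h)F$. These algebras are finite-dimensional and satisfy the hypothesis of Theorem \ref{an-liu}.
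\end{proof}

\begin{thm}\label{main-plane}
Let $(X,\sigma)$ be a free $\Z^2$-system. Then $\Cc(X)\rtimes_\sigma\Z^2$ has real rank zero if and only if any two distinct minimal components are separated by an invariant clopen set.

In particular, the crossed product of an indecomposable free $\Z^2$-system has real rank zero if and only if the system has exactly one minimal component.
\end{thm}

\begin{proof}
The condition is necessary by Proposition \ref{parity}.

For the converse, first assume that there is only one minimal component $Y$. By freeness, $Y$ is a Cantor set, so $A(Y)$ has real rank zero by \cite{Ph}. The ideal $A(X\setminus Y)$ has real rank zero by Proposition \ref{ideal-rr0}. By Proposition \ref{ext-ranks} and \eqref{thom}, it remains to show that $\K^0(M_X)\to\K^0(M_Y)$ is surjective. The space $M_Y$ is connected and two-dimensional, so every complex vector bundle over it is a direct sum of line bundles. Line bundles over $M_Y$ are classified by the second integral cohomology group, which is the quotient of $\Cc(Y,\Z)$ by the images of $\nabla_1$ and $\nabla_2$, and likewise for $X$. Since $\Cc(X,\Z)\to\Cc(Y,\Z)$ is surjective, every line bundle over $M_Y$ extends to $M_X$. This proves the surjectivity.

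Now assume only that distinct minimal components are separated. For $x\in X$, let $X_x$ be the intersection of all invariant clopen sets containing $x$. This closed invariant set contains exactly one minimal component, so $A(X_x)$ has real rank zero. For $c\in A(X)$, the norm of the image of $c$ in $A(X_x)$ is the infimum of $\norm{1_Wc}$ over the invariant clopen sets $W$ containing $x$. Note that the projections $1_W$ are central.

Let $a\in A(X)$ be self-adjoint and let $\eps>0$. For each $x$, there is a self-adjoint $b_x\in A(X)$ with $\norm{a-b_x}<\eps$ whose image in $A(X_x)$ is invertible. Lift the inverse to $c_x\in A(X)$. Then $\norm{1_{W_x}(b_xc_x-1)}<1$ for some invariant clopen set $W_x$ containing $x$, and so the self-adjoint element $1_{W_x}b_x$ is invertible in $A(W_x)$. By compactness, $X$ has a finite partition into invariant clopen sets $W_l\subseteq W_{x_l}$. The element $\sum_l1_{W_l}b_{x_l}$ is self-adjoint, invertible, and within $\eps$ of $a$.
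\end{proof}

\section{Invariant measures and the boundary maps}\label{sect-bound}

In this section the action need not be free. We fix an indecomposable $\Z^d$-system $(X,\sigma)$ and pairwise disjoint nonempty closed invariant sets $Y_1,\dots,Y_k$, with union $Y$. We assume:
\begin{equation}\label{measure-cond}
\text{every invariant probability measure on $X$ is carried by $Y$.}
\end{equation}
Let $J$ be the space of functions in $\Cc(X,\Q)$ which vanish on $Y$. For $\eta\in J$, one has
\begin{equation}\label{density}
\sup_{x\in X}\#\{g\in\Z^d:\abs g\leq T,\ \eta(\sigma^gx)\neq 0\}=o(T^d)\qquad\text{as }T\to\infty.
\end{equation}
Indeed, otherwise a limit of averages over cubes would be an invariant probability measure giving positive mass to the clopen set $\{\eta\neq 0\}$.

\subsection{An estimate for difference operators}

For a multi-index $\gamma$, write $\nabla^\gamma=\nabla_1^{\gamma_1}\cdots\nabla_d^{\gamma_d}$ and $\deg\gamma=\gamma_1+\dots+\gamma_d$. For $n\geq 1$, put
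$$J_n=\sum_{\deg\beta=n}\nabla^\beta J.$$

\begin{lem}\label{rigidity}
Let $u\in\Cc(X,\Q)$ be constant on each $Y_i$. Suppose that for some $n\geq 1$ one has $\nabla^\gamma u\in J_n$ for all $\gamma$ of degree $n$. Then $u$ is constant on $Y$.
\end{lem}

\begin{proof}
The idea is to approximate $u$ on a large cube by a slowly varying function. Since $u$ has finitely many values, it cannot then change its value on a substantial part of the cube.

Put $\nabla_j^*f=f\circ\sigma^{-e_j}-f$ and $\Delta=\frac1{4d}\sum_j\nabla_j^*\nabla_j$. Along an orbit, these operators are convolutions on $\Z^d$. The Fourier multiplier $\lambda$ of $\Delta$ takes values in $[0,1]$, and the multiplier of $\nabla_j$ has modulus at most $(4d\lambda)^{1/2}$. Expanding $\Delta^n$ and using the hypothesis, we get a finite sum
\begin{equation}\label{elliptic}
\Delta^nu=\sum_lD_l\eta_l,\qquad\eta_l\in J,
\end{equation}
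where each $D_l$ has the form $(\nabla^\gamma)^*\nabla^\beta$ with $\deg\gamma=\deg\beta=n$. The multiplier of $D_l$ has modulus at most $(4d\lambda)^n$.

For an integer $T\geq 2$, let $H$ be the polynomial of degree $T-1$ defined by
$$H(\sin^2\theta)=\Big(\frac{\sin T\theta}{T\sin\theta}\Big)^2.$$
Then $H(0)=1$, and on $[0,1]$ one has $0\leq H\leq 1$ and $\lambda^{1/2}H(\lambda)\leq(\lambda H(\lambda))^{1/2}\leq 1/T$. Define polynomials $q(\lambda)=(1-H(\lambda))/\lambda$ and $P=1-(1-H)^n$. Note that $0\leq P\leq nH$ on $[0,1]$. Put $v=P(\Delta)u$. By \eqref{elliptic},
$$u-v=\sum_lq(\Delta)^nD_l\eta_l,\qquad\nabla_jv=\nabla_jP(\Delta)u.$$
The multiplier of $q(\Delta)^nD_l$ is bounded by $(4d)^n$, and that of $\nabla_jP(\Delta)$ is bounded by $2n\sqrt d/T$. Both operators involve only translations of length at most $nT$.

Let $Q=\{0,\dots,T-1\}^d$ and let $x\in X$. Truncate the functions $g\mapsto\eta_l(\sigma^gx)$ and $g\mapsto u(\sigma^gx)$ to the $nT$-neighborhood of $Q$, and apply Plancherel's theorem. Together with \eqref{density}, this gives
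\begin{equation}\label{two-estimates}
\sum_{g\in Q}\abs{(u-v)(\sigma^gx)}^2=o(T^d),\qquad\sum_{g\in Q}\abs{\nabla_jv(\sigma^gx)}^2=O(T^{d-2}).
\end{equation}
These estimates, and those below, are uniform in $x$.

Suppose that $u$ takes different values on $Y_i$ and $Y_{i'}$. Choose $t$ between these values and $\tau>0$ such that $\abs{u-t}\geq 2\tau$ on $X$. Let $\psi:\R\to[0,1]$ be a Lipschitz function equal to $0$ on $(-\infty,t-\tau]$ and to $1$ on $[t+\tau,\infty)$. Then $f=\psi\circ u$ is the characteristic function of a clopen set, and $\nabla_jf\in J$ for every $j$. Put $\phi(g)=\psi(v(\sigma^gx))$ for $g\in Q$.

By the first estimate in \eqref{two-estimates}, one has $\phi(g)=f(\sigma^gx)$ for all but $o(T^d)$ elements $g\in Q$. Applying \eqref{density} to the functions $\nabla_jf$, we see that $\phi$ changes along only $o(T^d)$ edges $(g,g+e_j)$ of $Q$. The Cauchy--Schwarz inequality on these edges and the second estimate in \eqref{two-estimates} give
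$$\sum_{\text{edges of }Q}\abs{\phi(g+e_j)-\phi(g)}=o(T^{d/2})\cdot O(T^{(d-2)/2})=o(T^{d-1}).$$
Join each ordered pair of points of $Q$ by the path which adjusts the coordinates one after another. Each edge is used by at most $T^{d+1}$ of these paths. So the average of $\abs{\phi(g)-\phi(g')}$ over $Q\times Q$ is $o(1)$, and the same is true for the function $g\mapsto f(\sigma^gx)$. The latter average equals $2m(x)(1-m(x))$, where
$$m(x)=T^{-d}\sum_{g\in Q}f(\sigma^gx).$$
Hence, for large $T$, the locally constant function $m$ takes no value in $[1/4,3/4]$. Since $\abs{\nabla_jm}\leq 1/T$, the clopen set $\{m>1/2\}$ is invariant. It contains one of $Y_i$, $Y_{i'}$ and is disjoint from the other. This contradicts indecomposability.
\end{proof}

\subsection{The ranks of the boundary maps}

\begin{thm}\label{main-bound}
Let $(X,\sigma)$ be an indecomposable $\Z^d$-system, and let $Y$ be a union of $k$ pairwise disjoint nonempty closed invariant sets. If $Y$ carries every invariant probability measure, then
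$$c_p(X,Y)\geq(k-1)\binom{d-1}p,\qquad 0\leq p\leq d-1.$$
\end{thm}

\begin{proof}
We may assume that $k\geq 2$. Choose a clopen partition $X=U_1\sqcup\dots\sqcup U_k$ with $Y_i\subseteq U_i$. For $w\in\Q^k$, put $u_w=\sum_iw_i1_{U_i}$. Similarly, for $\alpha=(\alpha_1,\dots,\alpha_k)\in\Lambda^p\otimes\Q^k$, put $u_\alpha=\sum_i1_{U_i}\otimes\alpha_i$. The restriction of $u_\alpha$ to $Y$ is a cocycle. Let $L$ be the space of those $\alpha$ for which its class lies in the image of $\Hh^p(X,\sigma)$. Let
$$W=\Q^k/\Q(1,\dots,1),$$
and let $\bar L$ be the image of $L$ in $\Lambda^p\otimes W$. Then
\begin{equation}\label{codim}
c_p(X,Y)\geq\operatorname{codim}L\geq\operatorname{codim}\bar L.
\end{equation}

Let $\alpha\in L$. Since locally constant functions on $Y$ extend to $X$, there is a cocycle $\omega$ on $X$ which is equal to $u_\alpha$ on $Y$. Then $u_\alpha-\omega\in J\otimes\Lambda^p$, and so
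\begin{equation}\label{relation}
\delta u_\alpha=\delta(u_\alpha-\omega)\in J_1\otimes\Lambda^{p+1}.
\end{equation}

We record these relations in a graded module. Let $S=\Q[\zeta_1,\dots,\zeta_d]=\bigoplus_nS_n$, let $\mathfrak m=(\zeta_1,\dots,\zeta_d)$, and let $\zeta=\sum_j\zeta_j\eps_j$. For $\alpha\in\bar L$, the element $\zeta\wedge\alpha$ is a form of degree $p+1$ with coefficients in $S_1\otimes W$. Let $N$ be the submodule of $S\otimes W$ generated by all these coefficients, and put $M=(S\otimes W)/N$.

For $n\geq 1$, the formula $\zeta^\gamma\otimes w\mapsto\nabla^\gamma u_w$ defines a linear map $S_n\otimes W\to\Cc(X,\Q)$, since the operators $\nabla_j$ kill the constants. For $n=1$, it sends the coefficients of $\zeta\wedge\alpha$ to those of $\delta u_\alpha$. By \eqref{relation}, it therefore sends the part of $N$ of degree $n$ into $J_n$. So Lemma \ref{rigidity} shows that no nonzero element of $W=M_0$ is annihilated by a power of $\mathfrak m$.

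Let $M'$ be the quotient of $M$ by the submodule of all elements annihilated by some power of $\mathfrak m$. Then $W$ embeds in $M'$, and $\mathfrak m$ is not an associated prime of $M'$. Each of the finitely many associated primes therefore meets $S_1$ in a proper subspace. As $\Q$ is infinite, some nonzero $\ell\in S_1$ is not a zero divisor on $M'$. In particular,
\begin{equation}\label{injective}
w\in W\ \text{ and }\ \ell\otimes w\in N\quad\Longrightarrow\quad w=0.
\end{equation}

Extend $\ell=\zeta_1'$ to a basis $\zeta_1',\dots,\zeta_d'$ of $S_1$, and write $\zeta=\sum_j\zeta_j'\eps_j'$. Then $\eps_1',\dots,\eps_d'$ is a basis of $\Lambda^1$. Let $\Lambda_0^p$ be the $p$-th exterior power of the span of $\eps_2',\dots,\eps_d'$. Suppose that
$$\alpha=\sum_{I\subseteq\{2,\dots,d\},\ \#I=p}\eps_I'\otimes w_I$$
belongs to $\bar L$. The coefficient of $\eps_1'\wedge\eps_I'$ in $\zeta\wedge\alpha$ is $\ell\otimes w_I$, and it lies in $N$. By \eqref{injective}, $\alpha=0$. Thus $\bar L$ meets $\Lambda_0^p\otimes W$ only in $0$. This subspace has dimension $(k-1)\binom{d-1}p$, and the theorem follows from \eqref{codim}.
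\end{proof}

\begin{cor}\label{both-fail}
Let $d\geq 2$, and let $(X,\sigma)$ be an indecomposable $\Z^d$-system with exactly $k$ minimal components, $2\leq k<\infty$. Suppose that the complement of their union $Y$ carries no invariant probability measure. Then the images of the index map and of the exponential map of \eqref{ext} each have rank at least $2^{d-2}(k-1)$. In particular, $\Cc(X)\rtimes_\sigma\Z^d$ has neither stable rank one nor real rank zero.
\end{cor}

\begin{proof}
The sum of $\binom{d-1}p$ over the integers $p$ of either parity is $2^{d-2}$. Apply Theorem \ref{main-bound}, \eqref{ranks}, and Proposition \ref{ext-ranks}.
\end{proof}

\begin{example}\label{sharp}
The bounds are attained in all degrees at once. Let $\Sigma\subseteq\{1,\dots,k\}^\Z$ be the subshift of nondecreasing sequences, and let $X_1=\Sigma\times\Z_2$ with the diagonal action of $\Z$. Its minimal components are the $k$ odometers lying over the constant sequences. They carry all invariant probability measures. Any two of them lie in a common orbit closure, so $X_1$ is indecomposable. For this system, $c_0=k-1$ and $c_1=0$.

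Let $X=X_1\times\Z_2^{d-1}$, with the product action of $\Z\times\Z^{d-1}$. This is an indecomposable free Cantor system with $k$ minimal components, and their union $Y$ satisfies \eqref{measure-cond}. The rational cohomology of the odometer $\Z_2^{d-1}$ is that of $\mathbb T^{d-1}$. So the K\"unneth formula gives $c_p(X,Y)=(k-1)\binom{d-1}p$.
\end{example}

\section{Cantor systems with small boundary maps}\label{sect-example}

In this section we show that, without \eqref{measure-cond}, the obstruction of Proposition \ref{parity} can be the only one.

\begin{thm}\label{main-example}
Let $d\geq 1$ and $k\geq 2$. There is an indecomposable free Cantor $\Z^d$-system $(X,\sigma)$ with the following properties.
\begin{enumerate}
\item It has exactly $k$ minimal components, each conjugate to the odometer, and every point outside their union $Y$ has a dense orbit.
\item If $d$ is even, then $A(X)$ has stable rank one and does not have real rank zero.
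\item If $d$ is odd, then $A(X)$ has real rank zero and does not have stable rank one.
\end{enumerate}
\end{thm}

The system will be built from a configuration with large islands of $k$ types. The region between the islands has positive density, and this leaves enough room to extend the $1$-cocycles of one minimal component by zero on the others.

\subsection{Islands and Lipschitz maps}

Put $p_0=1$, and for $n\geq 1$ put
$$\rho_n=2dp_{n-1},\qquad s_n=4^n\rho_n,\qquad p_n=2s_n.$$
An \textit{$n$-cell} is a cube $p_n(a+[0,1]^d)$ with $a\in\Z^d$. For $n\geq 1$, the \textit{island} of an $n$-cell with center $z$ is the cube $z+[-p_{n-1},p_{n-1}]^d$. We call $n$ its \textit{level}, and the number $i\in\{1,\dots,k\}$ with $i\equiv n\pmod k$ its \textit{type}. Both the $n$-cell and its island are unions of $(n-1)$-cells.

A cell, together with its island, is called \textit{active} if the cell is not contained in an island of higher level. In that case its interior is disjoint from all such islands. Hence active islands are pairwise disjoint. The islands of level $n$ are at distance $s_n-p_{n-1}$ from the origin, so a point lies in only finitely many islands. Therefore every island is contained in an active island.

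\begin{lem}\label{lipschitz}
There are Lipschitz maps $f_1,\dots,f_k:\R^d\to\R^d$ such that $f_i$ is a translation on each active island of type $i$, and is constant on every other active island.
\end{lem}

\begin{proof}
In this proof we use the Euclidean norm $\norm{\cdot}$. Define maps $c_n,g_n:\R^d\to\R^d$ as follows. If $z$ is the center of an active $n$-cell, $\norm v=1$ and $0\leq t\leq s_n$, put
$$c_n(z+tv)=z+\frac{\max\{0,t-\rho_n\}}{1-4^{-n}}\,v,\qquad g_n(z+tv)=\max\{0,\min\{t,\rho_n-t\}\}\,v.$$
Elsewhere, let $c_n$ be the identity and let $g_n$ be zero. Both maps are continuous, with $\Lip(c_n)\leq(1-4^{-n})^{-1}$ and $\Lip(g_n)\leq 1$. The map $c_n$ preserves every $n$-cell. It is constant on each ball of radius $\rho_n$ around an active center, and $g_n$ vanishes outside these balls. Put
$$f_i=\sum_{n\equiv i\ (\mathrm{mod}\ k)}g_n\circ c_{n-1}\circ\dots\circ c_1.$$
The $n$-th term vanishes on $[-p_{n-1},p_{n-1}]^d$, so the sum is finite at every point.

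The partial sum over $n\leq N$ is the map $F_0$ given by the downward recursion
$$F_N=0,\qquad F_{n-1}=\begin{cases}F_n\circ c_n+g_n,&n\equiv i\pmod k,\\ F_n\circ c_n,&\text{otherwise.}\end{cases}$$
On each of the balls mentioned above, $F_n\circ c_n$ is constant, and outside them $g_n=0$. Cutting segments at the boundaries of the balls, we get
$$\Lip(F_{n-1})\leq\max\{1,\,(1-4^{-n})^{-1}\Lip(F_n)\}.$$
It follows that $\Lip(f_i)\leq\prod_n(1-4^{-n})^{-1}\leq 2$.

Consider an active island of level $m$ with center $z$. For $n<m$ it is a union of inactive $n$-cells, so $c_n$ is the identity on it and $g_n$ vanishes on it. It is contained in the ball of radius $\rho_m/2$ around $z$, where $g_m(v)=v-z$ and $c_m(v)=z$. So the $m$-th term is a translation on the island, and all later terms are constant on it.
\end{proof}

\subsection{The Cantor system}

Let $f_{i,1},\dots,f_{i,d}$ be the coordinates of $f_i$. To each $v\in\Z^d$ we attach the following symbols.
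\begin{enumerate}
\item[(a)] $\tau(v)=i$ if the $0$-cell $v+[0,1]^d$ lies in an active island of type $i$, and $\tau(v)=0$ if it lies in no island.
\item[(b)] $y(v)=\lfloor f_i(v)\rfloor\in\Z_2^d$ if $\tau(v)=i\neq 0$, and $y(v)=v\in\Z_2^d$ if $\tau(v)=0$. The integer part is taken in each coordinate.
\item[(c)] For $1\leq i\leq k$, $1\leq j\leq d$ and $m\geq 0$,
$$a_{i,j,m}(v)=\sum_{l=1}^d\big(\lfloor 2^{-m}f_{i,j}(v+e_l)\rfloor-\lfloor 2^{-m}f_{i,j}(v)\rfloor\big)\eps_l.$$
\end{enumerate}
Since $f_i$ is Lipschitz, each $a_{i,j,m}$ takes finitely many values. So these symbols form a configuration on $\Z^d$ with values in a compact, metrizable, totally disconnected alphabet. Let $X'$ be its orbit closure under the shift. Let $Y_i\subseteq X'$ be the set of configurations with $\tau\equiv i$, and let $Y=Y_1\cup\dots\cup Y_k$.

\begin{lem}\label{config}
The action on $X'$ is free, and each $Y_i$ is conjugate to the odometer. If $x\in X'\setminus Y$, then $\tau$ vanishes somewhere in $x$, and the orbit closure of $x$ contains $Y$ and carries an invariant probability measure $\mu$ with $\mu(\{\tau(0)=0\})\geq 1/2$.
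\end{lem}

\begin{proof}
The original configuration has the following three properties. They are closed and shift invariant, so they hold throughout $X'$.

First, if $\tau(v)$ and $\tau(v+e_l)$ are both nonzero, then they are equal and $y(v+e_l)=y(v)+e_l$, because the two $0$-cells lie in the same active island. Moreover, if $\tau(v)\neq 0$, then Lemma \ref{lipschitz} gives
\begin{equation}\label{on-Y}
a_{i,j,m}(v)=\begin{cases}\eps_j,&\text{if }\tau(v)=i\text{ and }y(v)_j\equiv-1\pmod{2^m},\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

Second, if $\tau(v)=\tau(v+g)=0$, then $y(v+g)=y(v)+g$.

Third, if $\tau(v)=0$, then for every $n\geq 1$ the site $v$ lies in a cube of side $p_n$ with the following two features: $\tau$ vanishes at half of its sites or more, and it contains a cube of side $2p_{n-1}$ on which $\tau$ is the type of level $n$. Indeed, the $n$-cell containing $v+[0,1]^d$ is active, and the proportion of it covered by islands is at most $\sum_{m\geq 1}(2p_{m-1}/p_m)^d\leq 1/2$.

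By the first property, a configuration in which $\tau$ never vanishes lies in $Y$, and $y(0)$ defines an injective equivariant map $Y_i\to\Z_2^d$. By the third property, the orbit closure of a configuration in which $\tau$ vanishes somewhere meets every $Y_i$. The original configuration is of this kind, since $\tau(0)=0$. Hence each $Y_i$ is nonempty, so it is conjugate to the odometer, and it is contained in every such orbit closure. A limit of averages over the cubes in the third property gives the measure $\mu$. Finally, the action is free on $Y$, and it is free outside $Y$ by the second property.
\end{proof}

The set $\{\tau(0)=0\}$ is compact. By Zorn's lemma, we can choose $X$ minimal among the closed invariant subsets of $X'$ which meet it. Put $K=X\cap\{\tau(0)=0\}$. By Lemma \ref{config}, $X$ contains $Y$, and the orbit of every point of $X\setminus Y$ meets $K$ and is therefore dense. So $X$ is indecomposable, and its minimal components are $Y_1,\dots,Y_k$. There is an invariant probability measure $\mu$ on $X$ with $\mu(K)>0$. If $X$ had an isolated point, then $X\setminus Y$ would be a single infinite orbit of positive measure, which is impossible. Thus $X$ is a Cantor set.

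\subsection{The crossed product C*-algebra}

\begin{lem}\label{simple-ideal}
The ideal $A(X\setminus Y)$ has stable rank one and real rank zero.
\end{lem}

\begin{proof}
The action on $X\setminus Y$ is free and minimal, so the ideal is simple. It is stably isomorphic to its corner $B=1_KA(X)1_K$, and it suffices to consider $B$. This is a simple, separable, unital, infinite-dimensional C*-algebra, and $\mu$ gives it a tracial state. The crossed product of a free $\Z^d$-action on a finite-dimensional compact metric space has finite nuclear dimension \cite{Sz}, and this passes to corners \cite{WZ}. By \cite{Win}, $B$ absorbs the Jiang--Su algebra. By \cite[Theorems 6.7 and 7.2]{Ror}, $B$ has stable rank one, and it has real rank zero if the image of $\K_0(B)$ is dense in the space of continuous affine functions on its tracial state space.

Since the action is free, the tracial states of $B$ are given by the probability measures $\nu$ on $K$ which are invariant under the orbit equivalence relation \cite[Proposition II.5.4]{Ren}. So it suffices to show that, for a nonempty clopen set $V\subseteq K$ and $N\geq 1$, the function $\nu\mapsto\nu(V)/N$ is a uniform limit of functions $\nu\mapsto\nu(V')$ with $V'$ clopen.

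Let $m\geq 1$. Every orbit outside $Y$ meets $V$ infinitely often. By compactness, there is $r$ such that every point of $V$ has at least $m$ points of $V$ within distance $r$. Let $D$ be a $2r$-net in $V$. Assign each point of $V$ to a nearest point of $D$, breaking ties lexicographically. This divides $V$ into finite classes, each with at least $m$ points. Let $V'$ consist of the lexicographically first $\lfloor\#C/N\rfloor$ points of each class $C$. Then $V'$ is clopen, and $\abs{\nu(V')-\nu(V)/N}\leq\nu(D)\leq 1/m$ for all $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-example}]
Assertion (1) has been proved, and the negative parts of (2) and (3) follow from Proposition \ref{parity}.

The symbol $a_{i,j,m}(0)$ is an integer $1$-cocycle on $X$, since in the original configuration $a_{i,j,m}$ is the gradient of a function. It defines a homotopy class of maps $M_X\to\mathbb T$, and hence a class $\kappa_{i,j,m}\in\K^1(M_X)$. The space $M_{Y_i}$ is the inverse limit of the tori $\R^d/2^m\Z^d$. By \eqref{on-Y}, the restriction of $\kappa_{i,j,m}$ to $M_{Y_i}$ is, up to sign, the class of the $j$-th coordinate of the $m$-th torus. Its restriction to $M_{Y_{i'}}$ is zero for $i'\neq i$.

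The group $\K^1$ of a torus is generated by the products of an odd number of coordinate classes, and K-theory is continuous under inverse limits of compact spaces. So products of the classes $\kappa_{i,j,m}$ restrict to generators of $\K^1(M_Y)$, and the map $\K^1(M_X)\to\K^1(M_Y)$ is surjective. By \eqref{thom}, the index map of \eqref{ext} is zero if $d$ is even, and the exponential map is zero if $d$ is odd.

The ideal in \eqref{ext} has stable rank one and real rank zero by Lemma \ref{simple-ideal}, and so does the quotient by \cite{Ph}. Proposition \ref{ext-ranks} finishes the proof.
\end{proof}

\begin{rem}
The cup products of the cocycles $a_{i,j,m}$ show that $c_p(X,Y)=0$ for all $p\geq 1$, while $c_0(X,Y)=k-1$. So Theorem \ref{main-bound} fails in every degree $1\leq p\leq d-1$ if \eqref{measure-cond} is dropped.
\end{rem}

\section{Cantor systems with one minimal component}\label{sect-one}

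A unique minimal component implies stable rank one when $d=1$ (see \cite{BNS}), and real rank zero for free actions when $d\leq 2$. Neither statement holds for any larger $d$.

\begin{example}\label{one-min}
Let $1\leq q<d$, and let $\Sigma\subseteq\{0,1\}^{\Z^d}$ be the orbit closure of the characteristic function of
$$\{g\in\Z^d:g_1\geq 0,\ g_{q+1}=\dots=g_d=0\}.$$
It consists of three orbits: the orbit $O$ of this function, which is open and discrete; the orbit of the characteristic function of $\Z^q\times\{0\}$; and the zero configuration. Let $X=\Sigma\times\Z_2^d$, with the diagonal action. This is a free Cantor system, and $\{0\}\times\Z_2^d$ is its only minimal component.

Let $F=(\Sigma\setminus O)\times\Z_2^d$, and let $\chi\in\Cc(X,\Q)$ be the symbol at the origin. For $\omega=\chi\otimes(\eps_{q+1}\wedge\dots\wedge\eps_d)$, one has
$$\delta\omega=\nabla_1\chi\otimes(\eps_1\wedge\eps_{q+1}\wedge\dots\wedge\eps_d),$$
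and $\nabla_1\chi$ is, up to sign, the characteristic function of $\{o\}\times\Z_2^d$ for a single point $o\in O$. So $\omega$ restricts to a cocycle on $F$. If its class extended to $X$, then, as in \eqref{relation}, $\nabla_1\chi$ would be a sum of functions $\nabla_j\eta_j$ with $\eta_j$ compactly supported in $O\times\Z_2^d$. Such a sum has integral zero for the product of the counting measure and the Haar measure, and $\nabla_1\chi$ does not. Hence $c_{d-q}(X,F)\geq 1$.

By \eqref{ranks} and Proposition \ref{ext-ranks}, $A(X)$ does not have stable rank one if $q=1$ and $d\geq 2$, and it does not have real rank zero if $q=2$ and $d\geq 3$.
\end{example}

\begin{cor}
For indecomposable free Cantor $\Z^2$-systems with at most two minimal components, stable rank one and real rank zero of the crossed product are independent: all four combinations occur.
\end{cor}

\begin{proof}
Minimal systems have both properties \cite{Ph}. Example \ref{one-min} with $q=1$ has real rank zero, by Theorem \ref{main-plane}, and does not have stable rank one. The system of Theorem \ref{main-example} with $k=2$ has stable rank one and does not have real rank zero. Example \ref{sharp} with $k=2$ has neither property.
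\end{proof}

\end{document}
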